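\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\e}{\mathbf e}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Time-periodic solutions on every energy level]{Time-periodic solutions on every energy level to non-linear massive Klein-Gordon equations in Anti-de Sitter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every integer conformal mass $\delta\ge2$, the spherically symmetric cubic Klein-Gordon equation in Anti-de Sitter has time-periodic solutions on every energy level, and smooth ones on almost every energy level. At small energies they bifurcate from the first eigenmode, so that the Cantor family of Chatzikaleas and Smulevici is replaced by a family with no gaps in energy. We also obtain smooth solutions for a set of frequencies of asymptotically full measure. The gaps are filled by secondary branches, selected with continued fractions, along which one high mode absorbs a prescribed amount of energy.
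\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the energies carried by time-periodic solutions of a non-linear Klein-Gordon equation in the Anti-de Sitter (AdS) spacetime. In finite dimensions, Weinstein's extension \cite{We} of the Lyapunov centre theorem places a periodic orbit on every energy level near a non-degenerate minimum of the Hamiltonian. For wave equations, small divisors intervene and perturbation theory yields Cantor families. We show that, for the AdS model, no energy has to be left out.

\subsection{Time-periodic solutions in AdS}
With reflecting boundary conditions, AdS is expected to be unstable for the Einstein equations. This is supported by the numerics of Bizo\'n--Rostworowski \cite{BR} and was proved for the Einstein--massless Vlasov system by Moschidis \cite{Mo}. On the other hand, Maliborski--Rostworowski \cite{MR} found numerically that time-periodic solutions exist close to AdS.

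Rigorous constructions are available for semi-linear models. Chatzikaleas--Smulevici treated conformal equations in \cite{CS1}, and the massive cubic Klein-Gordon equation and co-rotational wave maps in \cite{CS}. For integer conformal mass $\delta$, Theorem 2.4 of \cite{CS} gives periodic solutions near the first eigenmode for an uncountable set of amplitudes accumulating at zero. Their frequencies satisfy the Diophantine condition of Bambusi--Paleari \cite{BP} and form a set of measure zero. For $2\le\delta\le9$, the Klein-Gordon solutions are shown in \cite{CS} to be stable over exponentially long times.

\subsection{Cantor families and their gaps}
For the conformal equation on $\mathbb S^3$, which contains the case $\delta=2$, Berti--Langella--Silimbani \cite{BLS} proved multiplicity results, again for a null set of frequencies. Silimbani \cite{Si} then reached a Cantor set of frequencies of asymptotically full measure. His work extends results for the completely resonant string \cite{GMP,BeBo,BaBe}. In all these theorems, an open dense set of parameters is removed.

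Numerical work of Arioli--Koch \cite{AK} on the string and of Ficek--Maliborski \cite{FM1} on the conformal equation indicates what lies in the gaps: secondary branches, on which higher modes are excited, leave the main family at the resonances. Three large solutions of the conformal equation, at one rational frequency, were recently validated by computer in \cite{FM2}.

\subsection{Filling the gaps}
We construct secondary branches analytically and use them to adjust the energy. A high mode can hold a fixed amount of energy while barely changing the frequency or the low modes. One such branch, chosen high enough, covers all but a small part of any given interval of higher energies. Repeating the construction reaches any prescribed energy exactly. To our knowledge, neither every energy nor almost every energy has been reached before for these equations.

Several tools come from earlier work. The division into regular and singular sites goes back to Craig--Wayne \cite{CW}. Non-resonance conditions corrected by the mean of the potential are used in \cite{BeBo,Si}. Exciting one new mode at each step of an iteration is the idea behind P\"oschel's construction of almost periodic solutions \cite{Po}, although here the solution remains periodic.

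\section{Main results}

\subsection{Non-linear Klein-Gordon fields in AdS}
The AdS metric is $g=\cos^{-2}(x)(-dt^2+dx^2+\sin^2(x)g_{\mathbb S^2})$, with $0\le x<\pi/2$. We consider spherically symmetric solutions of
\[
(\Box_g-\delta(\delta-3))\psi=\psi^3
\]
with the Dirichlet condition at $x=\pi/2$. As in the existence theorem of \cite{CS}, $\delta\ge2$ is a fixed integer. For $u=\tan(x)\psi$, the equation reads
\begin{equation}\label{KG}
\partial_t^2u+Lu+\frac{u^3}{\sin^2x}=0,\qquad L=-\partial_x^2+\frac{(\delta-1)(\delta-2)}{\cos^2x},
\end{equation}
where $L$ is the Dirichlet operator on $L^2(0,\pi/2)$. Its eigenvalues are $n^2$, for $n=\delta+2j$ and $j\ge0$, with orthonormal eigenfunctions
\[
f_n(x)=\mathsf N_j\sin(x)\cos^{\delta-1}(x)P_j^{(1/2,\delta-3/2)}(\cos2x),
\]
where $\mathsf N_j^2=4j+O(1)$; see \cite[Section 3]{CS}. The unknown in \cite{CS} is a constant multiple of $u/(\sin x\cos^{\delta-1}x)$, and the weighted Sobolev spaces used there correspond to $H^s=\mathcal D(L^{s/2})$.

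By a solution we mean one in $C(\mathbb R;H^1)\cap C^1(\mathbb R;L^2)$. It is \emph{smooth} if it lies in $C^\infty(\mathbb R;H^s)$ for all $s$. The conserved energy is
\[
\cE=\int_0^{\pi/2}\Big(\frac12(\partial_tu)^2+\frac12(L^{1/2}u)^2+\frac{u^4}{4\sin^2x}\Big)dx .
\]
We set $\mathsf C=\int_0^{\pi/2}f_\delta^4\sin^{-2}x\,dx$.

\subsection{Notation}
A \emph{site} is a pair $a=(l,n)=(l_a,n_a)$ with $l\ge1$ odd and $n\in\{\delta,\delta+2,\dots\}$. We write $|a|=l+n$, $|a-b|=|l_a-l_b|+|n_a-n_b|$ and $o=(1,\delta)$. For $\omega\in[\delta,\delta+1]$, we look for solutions
\[
u(t,x)=v(\omega t,x),\qquad v=\sum_av_a\e_a,\qquad \e_a=\sqrt2\cos(l\tau)f_n(x).
\]
The $\e_a$ are orthonormal for $(2\pi)^{-1}d\tau\,dx$, and $\langle v,w\rangle=\sum v_aw_a$. We use the norms
\[
\|v\|_s=\sum_a|a|^s|v_a|,\qquad [g]_s=\sum_l\sup_n|a|^s|g_a|\le\|g\|_s .
\]
The projection onto a set of sites $S$ is $\Pi_S$, and $\Pi_K$ is the projection onto $\{|a|\le K\}$.

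Let $\ell$ and $D(\omega)$ be the multipliers by $l$ and by $D_a=\omega^2l^2-n^2$. Put $\cN(v,w,h)=vwh/\sin^2x$ and $\cN(v)=\cN(v,v,v)$. Then \eqref{KG} becomes
\begin{equation}\label{F}
F(\omega,v):=D(\omega)v-\cN(v)=0 .
\end{equation}
Its linearization is the symmetric operator $\cL(\omega,v)=D(\omega)-V_v$, where $V_v=3\cN(v,v,\cdot)$.

If $\|v\|_1<\infty$, then $v/\sin x$ is bounded by \eqref{Sz} below, and \eqref{F} gives a solution of \eqref{KG} with
\[
\sup_t\|(u,\partial_tu)\|_{H^1\times L^2}\lesssim\|v\|_1.
\]
Its minimal period is $2\pi/\omega$ if $v_o\ne0$. It is smooth if all the norms $\|v\|_s$ are finite, and we then call $v$ smooth. We write $\cE(v)$ for the energy of the data $(v(0,\cdot),0)$. This is a polynomial in $v$, continuous for $\|\cdot\|_1$.

All constants may depend on $\delta$. A quantity is $O(N^{-\infty})$ if it is $O(N^{-s})$ for every $s$.

\subsection{Statement of the main results}

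\begin{theorem}[Main result 1: Time-periodic solutions on every energy level]\label{T1}
Let $\delta\ge2$ be an integer.
\begin{enumerate}
\item For every $E>0$, equation \eqref{KG} has uncountably many time-periodic solutions of energy $E$, with distinct minimal periods.
\item For almost every $E>0$, it has infinitely many smooth ones.
\item If $E=\frac12\delta^2\epsilon^2$ with $\epsilon>0$ small, the solutions in \textup{(1)} and \textup{(2)} can be chosen with minimal period $2\pi/\omega$, where $\omega^2=\delta^2+\frac34\mathsf C\epsilon^2+O(\epsilon^4)$, and with
\begin{equation}\label{close}
\sup_{t\in\mathbb R}\big\|(u-u_{\rm lin},\partial_tu-\partial_tu_{\rm lin})\big\|_{H^1\times L^2}\lesssim\epsilon^2,\qquad u_{\rm lin}=\epsilon\cos(\omega t)f_\delta .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}[Main result 2: Frequencies of asymptotically full measure]\label{T2}
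Let $\delta\ge2$ be an integer. There is a set $\Omega\subset(\delta,\delta+1)$, with
\[
|(\delta,\delta+\theta)\setminus\Omega|\lesssim\theta^2|\log\theta|\qquad\text{as }\theta\to0,
\]
such that, for each $\omega\in\Omega$, equation \eqref{KG} has a smooth solution of minimal period $2\pi/\omega$. It satisfies \eqref{close} with $\epsilon^3$ on the right-hand side, where $\omega^2=\delta^2+\frac34\mathsf C\epsilon^2$.
\end{theorem}

\subsection{Remarks}
Estimate \eqref{close} is the one obtained in \cite[Theorem 2.4]{CS} for a sparse set of amplitudes. Here it holds with the energy prescribed exactly. For $\delta=2$, asymptotically full measure in Theorem \ref{T2} is due to Silimbani \cite{Si}, who also obtains analyticity in time and treats higher modes. Theorem \ref{T1} is new also for $\delta=2$. For large $E$, our solutions keep most of their energy at high frequencies.

For $2\le\delta\le9$ and all small $\epsilon$, it is shown in \cite[Sections 2.7 and 6]{CS}, by the method of \cite{BN}, that spherically symmetric solutions starting $O(\epsilon^2)$-close to the orbit of $\epsilon\cos(\delta t)f_\delta$ stay so for times $\exp(c/\epsilon^2)$. By \eqref{close}, for these masses every small energy level carries Nekhoroshev stable periodic orbits.

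The strongest statement one could hope for is a smooth solution for \emph{every} energy, and we do not prove this. On a null set of energies we only obtain $\|v\|_1<\infty$. Nor do we obtain a solution for every frequency, since the proof uses the freedom to move $\omega$. Wave maps, and stability for $\delta\ge10$, are not considered.

\subsection{Strategy of the proofs}
An irrational number is \emph{noble} if its partial quotients are eventually equal to $1$. A smooth solution $(\omega,v)$ of \eqref{F} is \emph{non-degenerate} if $\cL(\omega,v)h=0$ has no smooth solution $h\neq0$. It is \emph{admissible} if, in addition, $\omega\in(\delta,\delta+1)$ is noble and $0<\|v\|_{1/2}<r_0$. The small constant $r_0$ is fixed in Section \ref{S4}. Theorem \ref{T1} follows from the next two results.

\begin{prop}[Admissible solutions near the first 1-mode]\label{P1}
For every large integer $A$, there is an admissible solution $(\omega_A,v_A)$ with $\omega_A=[\delta;A,1,1,\dots]$ and $\|v_A-\rho_A\e_o\|_1\lesssim\rho_A^3$, where $\omega_A^2=\delta^2+\frac32\mathsf C\rho_A^2$.
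\end{prop}

\begin{prop}[Adding energy]\label{P2}
Let $(\hat\omega,\hat v)$ be admissible, let $0<\nu_1<\nu_2$ and let $\kappa>0$. Consider the solutions of \eqref{F} such that
\begin{equation}\label{near}
0<|\omega-\hat\omega|<\kappa,\qquad\|v-\hat v\|_{1/2}<\kappa,\qquad\|v-\hat v\|_1\le2\sqrt{\nu_2}.
\end{equation}
\begin{enumerate}
\item One of them is admissible and satisfies $\nu_1<\cE(v)-\cE(\hat v)<\nu_2$.
\item For almost every $\nu\in(\nu_1,\nu_2)$, one of them is smooth and has energy $\cE(\hat v)+\nu$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{T1}]
We have $\cE(v_A)=\delta^2\rho_A^2+O(\rho_A^4)$, $\rho_A^2\simeq1/A$ and $\rho_A^2-\rho_{A+1}^2=O(\rho_A^4)$. Given $E>0$, take the least $A$ allowed in Proposition \ref{P1} with $\Delta_0:=E-\cE(v_A)>0$. If $E=\frac12\delta^2\epsilon^2$ is small, then $\Delta_0\lesssim\epsilon^4$ and $2\rho_A^2=\epsilon^2+O(\epsilon^4)$.

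Start from $v^{(0)}=v_A$. Given an admissible $v^{(i)}$ with $\Delta_i=E-\cE(v^{(i)})>0$, apply Proposition \ref{P2}(1) with $(\nu_1,\nu_2)=(\Delta_i/2,\Delta_i)$. This gives an admissible $v^{(i+1)}$ with
\[
0<\Delta_{i+1}<\Delta_i/2,\qquad\|v^{(i+1)}-v^{(i)}\|_1\le2\sqrt{\Delta_i}.
\]
Choose the successive values of $\kappa$ with sum less than $\rho_A^4$. Then the frequencies converge, and $v^{(i)}$ converges in $\|\cdot\|_1$. The limit solves \eqref{F} and satisfies
\[
\cE(v)=E,\qquad v_o\ne0,\qquad|\omega-\omega_A|\le\rho_A^4,\qquad\|v-v_A\|_1\le7\sqrt{\Delta_0}.
\]
These bounds give (3). Since $\kappa$ is arbitrary, each step offers two different frequencies. If the later values of $\kappa$ are small enough, different sequences of choices have different limit frequencies. This proves (1).

For (2), apply Proposition \ref{P2}(2) to every $v_A$, with all rational $\kappa$ and $\nu_1<\nu_2\le2\nu_1$. For $E$ outside a countable union of null sets, we obtain smooth solutions of energy $E$ with the same bounds, whose frequencies accumulate at $\omega_A$.
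\end{proof}

The branch behind Proposition \ref{P2} excites a mode $m(q,p)$, where $p/q$ is a convergent of $\hat\omega$ and $m\simeq q^{3/2}$. With this choice, the frequency along the branch is $[A_0;\dots,A_i,A,\dots]$, where $p/q=[A_0;\dots,A_i]$ and the next partial quotient $A$ runs through many consecutive integers. The rest of the continued fraction is therefore free. A tail of ones removes all further small divisors and gives (1). A typical tail gives (2).

\subsection{Organization of the paper}
Section \ref{S3} contains the estimates on the Fourier coefficients. In Section \ref{S4} we turn Galerkin solutions into exact ones. Proposition \ref{P1} and Theorem \ref{T2} are proved in Section \ref{S5}, and Proposition \ref{P2} in Section \ref{S6}.

\section{The Fourier coefficients}\label{S3}

The coefficients $T_{abcd}=\langle\cN(\e_b,\e_c,\e_d),\e_a\rangle$ are symmetric in the four sites. We also define the \emph{mean potential}
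\[
\cM(v)=\frac3{\pi^2}\int_0^{2\pi}\!\!\int_0^{\pi/2}\frac{v^2}{\sin^2x}\,dx\,d\tau=\sum_{c,d}M_{cd}v_cv_d,\qquad M_{cd}=\frac6\pi\mathbf 1_{l_c=l_d}\int_0^{\pi/2}\frac{f_{n_c}f_{n_d}}{\sin^2x}dx .
\]
The classical bounds and asymptotics for Jacobi polynomials \cite[(7.32.5) and Theorem 8.21.13]{Sz} give
\begin{equation}\label{Sz}
|f_n(x)|\lesssim\min(1,nx),\qquad\Big|f_n(x)-\frac2{\sqrt\pi}\sin nx\Big|\lesssim\min\Big(1,\frac1{n\sin2x}\Big).
\end{equation}

\begin{lemma}[Fourier coefficients]\label{Lcoef}\leavevmode
\begin{enumerate}
\item If $T_{abcd}\neq0$, then $l_a=|l_b\pm l_c\pm l_d|$ for some signs, and each of $n_a,n_b,n_c,n_d$ is strictly less than the sum of the other three. In particular, $|a|\le|b|+|c|+|d|$ and $|a-b|\le|c|+|d|$.
\item $|T_{abcd}|+|M_{cd}|\lesssim\min\{(|c||d|)^{1/2},\,|c|\log|d|\}$.
\item $T_{aaaa}\simeq n_a$.
\item If $|c|+|d|\le\min(l_a,n_a)$, then $|3T_{aacd}-M_{cd}|\lesssim|c||d|\,n_a^{-1}\log n_a$.
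\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is the argument of \cite[Lemma 4.1]{CS}. The function $f_{n_b}f_{n_c}f_{n_d}/\sin^2x$ equals $\sin x\cos^{\delta-1}x$ times a polynomial in $\cos2x$. Counting its degree shows that it is a combination of the $f_n$ with $n\le n_b+n_c+n_d-2$.

(2) Use \eqref{Sz} and, for $n\le n'$, the identity
\[
\int_0^\infty\min(1,nx)\min(1,n'x)x^{-2}dx=n\big(2+\log(n'/n)\big).
\]

(3) We have $T_{aaaa}=\frac32\int f_n^4\sin^{-2}x\,dx$. The upper bound follows from the first estimate in \eqref{Sz}. For the lower bound, use the second one on $[k\pi/n,2k\pi/n]$, with $k$ a large fixed integer and $n$ large.

(4) Let $G=f_{n_c}f_{n_d}/\sin^2x$ and $n=n_a$. The assumption gives $T_{aacd}=\mathbf 1_{l_c=l_d}\int Gf_n^2$. By \eqref{Sz}, $|G|\lesssim|c||d|$, and $f_n^2-\frac2\pi(1-\cos2nx)$ is $O(n^{-1}\log n)$ in $L^1$. Finally, $G$ is a polynomial in $\cos2x$ of degree less than $n$, so $\int G\cos2nx\,dx=0$.
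\end{proof}

\begin{lemma}[Multilinear estimates]\label{Lmult}
For $s\ge1/2$, we have
\begin{align*}
[\cN(v,w,h)]_0&\lesssim\|v\|_{1/2}\|w\|_{1/2}\|h\|_0,\\
[\cN(v,w,h)]_s&\lesssim_s\|v\|_s\|w\|_{1/2}\|h\|_{1/2}+\|v\|_{1/2}\|w\|_s\|h\|_{1/2}+\|v\|_{1/2}\|w\|_{1/2}\|h\|_s .
\end{align*}
If $w=\Pi_Kw$, then $[\cN(v,w,h)]_0\lesssim\log K\,\|v\|_1\|w\|_0\|h\|_0$. If $|D_a|\ge\alpha$ on $S$, with $0<\alpha\le1$, then $\|D^{-1}\Pi_Sg\|_s\le C\alpha^{-1}[g]_s$ for all $s\geq 0$, with $C$ independent of $s$.
\end{lemma}

\begin{proof}
For given $b,c,d$, at most four values of $l_a$ occur. Hence
\begin{equation}\label{basic}
[\cN(\e_b,\e_c,\e_d)]_s\le4(|b|+|c|+|d|)^s\max_a|T_{abcd}|.
\end{equation}
Now use Lemma \ref{Lcoef}(2), which in the second estimate is applied to the two smallest of $b,c,d$. For the last claim, fix $l$. At most one $n$ satisfies $|\omega l-n|<1$, and the sum of $|D_a|^{-1}\le|\omega l-n|^{-2}$ over the other $n$ is bounded.
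\end{proof}

\section{From Galerkin solutions to exact solutions}\label{S4}

\subsection{Singular sites}
Put $\beta=1/20$ and $\eta=1/100$. A site is \emph{singular} for $\omega$ if $|D_a|<1/4$, and \emph{regular} otherwise. For each $l$, at most one site is singular, and it satisfies $l\simeq n$. A singular site $a$ is \emph{isolated} if $|D_b|\ge|a|^{1/2}$ whenever $0<|b-a|\le2|a|^\beta$.

\begin{lemma}[Location of singular sites]\label{Lsing}\leavevmode
\begin{enumerate}
\item Let $\omega=[A_0;A_1,\dots]$ be irrational, with convergents $p_i/q_i$. Every singular site has the form $m(q_i,p_i)$ with $8m^2<A_{i+1}+2$.
\item Let $N$ be large and suppose that
\begin{equation}\label{DC}
|\omega k-k'|\ge\min(N^{-1/4},k^{-6})\qquad\text{for all integers }k\ge1\text{ and }k'.
\end{equation}
Then every singular site with $|a|>N$ is isolated.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A singular site satisfies $|\omega-n/l|<1/(8l^2)$. By Legendre's theorem, $n/l$ is a convergent $p_i/q_i$, and $|\omega-p_i/q_i|>q_i^{-2}(A_{i+1}+2)^{-1}$; see \cite{Kh}.

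(2) We have $|\omega l_a-n_a|\le1/|a|$. For $0<|b-a|\le2|a|^\beta$, condition \eqref{DC} gives $|\omega l_b-n_b|\gtrsim|a|^{-3/10}$, the case $l_b=l_a$ being clear. So $|D_b|\gtrsim|a|^{7/10}$.
\end{proof}

\subsection{An a priori estimate}
To treat the linear and the non-linear equation together, define
\[
W_vh=\sum_{a,b,c,d}\chi_{bcd}T_{abcd}h_bv_cv_d\,\e_a .
\]
Here $\chi_{bcd}=0$ unless $|b|\ge|c|,|d|$. In that case $\chi_{bcd}=3/k$, where $k$ is the number of entries of $(|b|,|c|,|d|)$ equal to $|b|$. By symmetry and \eqref{basic},
\begin{equation}\label{para}
W_vv=\cN(v),\qquad[(V_v-W_v)h]_s\lesssim_s\|v\|_s\|v\|_{1/2}\|h\|_{1/2}.
\end{equation}
Let $s\ge1$. For $|b|\ge|c|,|d|$, we have $(|b|+|c|+|d|)^s\le|b|^s+C_s|b|^{s-1/2}\max(|c|,|d|)^{1/2}$. Therefore
\[
[W_vh]_s\le C\|v\|_{1/2}^2\|h\|_s+C_s\|v\|_1^2\|h\|_{s-1/2},
\]
with $C$ independent of $s$. We can thus fix $r_0>0$ so that, if $\|v\|_{1/2}\le2r_0$ and $S$ consists of regular sites, then
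\begin{equation}\label{r0}
\begin{aligned}
\|D^{-1}\Pi_SW_vh\|_s&\le\tfrac12\|h\|_s+C_s\|v\|_1^2\|h\|_{s-1/2}&&(s\ge1),\\
\|D^{-1}\Pi_SV_vh\|_s&\le\tfrac12\|h\|_s&&(s=0,\tfrac12),\\
\|D^{-1}\Pi_S\cN(v)\|_1&\le\tfrac12\|v\|_1 .
\end{aligned}
\end{equation}

\begin{lemma}[A priori estimate]\label{Lapr}
Let $N$ be large, $\|v\|_{1/2}\le2r_0$ and $\|v\|_1\le B$. Let $S$ be a finite set of sites. Assume that every singular $a\in S$ with $|a|>N$ is isolated and satisfies $|D_a-\cM(v)|\ge|a|^{-\eta}$. If $h=\Pi_Sh$ and $\Pi_S(Dh-W_vh-g)=0$, then
\[
\|h\|_s\lesssim_{s,B}N^s\|h\|_0+[g]_{s+1}\qquad(s\ge1).
\]
\end{lemma}

\begin{proof}
The sites with $|a|\le N$ contribute at most $N^s\|h\|_0$ to $\|h\|_s$. By \eqref{r0}, the regular sites contribute at most $\frac12\|h\|_s+C_sB^2\|h\|_{s-1/2}+C[g]_s$. For the remaining sites, write
\[
(D_a-\cM(v))h_a=g_a+X_a+Y_a+Z_a .
\]
Here $X_a$ collects the terms of $(W_vh)_a$ with $\max(|c|,|d|)>|a|^\beta$. Among the other terms, $Z_a$ collects those with $b\ne a$, and $Y_a$ is the sum of those with $b=a$ minus $\cM(v)h_a$. The sums over $a$ below run over these remaining sites.

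In $X_a$, we have $|T_{abcd}|\lesssim|a|^{-\beta/2}|c||d|$ and $|a|\le3|b|$. By Lemma \ref{Lcoef}(2) and (4), $|Y_a|\lesssim B^2|a|^{-\beta/2}|h_a|$. Since $\beta/2\ge2\eta$, it follows that
\[
\sum_a|a|^{s+\eta}(|X_a|+|Y_a|)\lesssim_sB^2\|h\|_{s-\eta}.
\]
Next, $|Z_a|\lesssim\sum|h_b|$, where $0<|b-a|\le2|a|^\beta$. Isolation gives $|h_b|\le|a|^{-1/2}|(W_vh+g)_b|$. A given value of $l_b$ occurs in $O(|b|^{2\beta})$ pairs $(a,b)$, and $2\beta-1/2\le-2\eta$. Hence
\[
\sum_a|a|^{s+\eta}|Z_a|\lesssim_s[W_vh+g]_{s-\eta}\lesssim_s\|h\|_{s-\eta}+[g]_s .
\]
Altogether, $\|h\|_s\lesssim_{s,B}N^s\|h\|_0+\|h\|_{s-\eta}+[g]_{s+1}$. The middle term is absorbed by interpolating between $\|h\|_s$ and $\|h\|_0$.
\end{proof}

\subsection{The iteration}
From now on $K=N^{21/20}$. Let $B,\gamma\ge1$ and $I\subset[\delta,\delta+1]$. We consider a family $\bar v(\omega)=\Pi_K\bar v(\omega)$, $\omega\in I$, with the following properties.
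\begin{itemize}
\item[(H1)] $\Pi_KF(\omega,\bar v)=0$, $\|\bar v\|_{1/2}\le r_0$ and $\|\bar v\|_1\le B$.
\item[(H2)] $\|h\|_1\le N^\gamma[\Pi_K\cL(\omega,\bar v)h]_1$ for all $h=\Pi_Kh$.
\item[(H3)] $\bar v$ is $N^\gamma$-Lipschitz in $\omega$ for $\|\cdot\|_1$, and $\cM(\bar v)$ is $BNK$-Lipschitz.
\item[(H4)] Every singular site with $N<|a|\le K$ is isolated and satisfies $|D_a-\cM(\bar v)|\ge2|a|^{-\eta}$.
\end{itemize}

\begin{prop}[Exact solutions]\label{PNM}
Assume \textup{(H1)--(H4)}, with $N$ large in terms of $B$ and $\gamma$. For $|a|>K$, there are sets $\cR_a\subset\{\omega\in I:a\text{ is singular}\}$, of diameter $O(|a|^{-2-\eta})$, with the following property. Let $G$ be the set of $\omega\in I\setminus\bigcup\cR_a$ for which all singular sites with $|a|>K$ are isolated. Then \eqref{F} has a smooth non-degenerate solution $v(\omega)$ for each $\omega\in G$. In the norm $\|\cdot\|_1$, both $v-\bar v$ and its Lipschitz constant on $G$ are $O(N^{-\infty})$.
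\end{prop}

\begin{proof}
Let $K_i=2^iK$ and $v_0=\bar v$. Let $G_0$ be the set of $\omega\in I$ for which all singular sites with $|a|>K$ are isolated. Suppose that $v_i=\Pi_{K_i}v_i$ is defined on $G_i$, with
\begin{equation}\label{ind}
\Pi_{K_i}F(\omega,v_i)=0,\qquad\|v_j-v_{j-1}\|_1\le K_j^{-\gamma-1}\quad(1\le j\le i).
\end{equation}
For $K_i<|a|\le K_{i+1}$, let $\cR_a$ be the set of $\omega\in G_i$ for which $a$ is singular and $|D_a-\cM(v_i)|<2|a|^{-\eta}$. Removing these sets from $G_i$ defines $G_{i+1}$. All constants below are uniform in $i$.

\emph{Step 1: the residual.} By \eqref{ind}, $|\cM(v_i)-\cM(v_j)|\lesssim K_{j+1}^{-2}$ for $j\le i$. So Lemma \ref{Lapr} applies to $v_i$, with $S=\{|a|\le K_i\}$ if $\omega\in G_i$, and with $S=\{|a|\le K_{i+1}\}$ if $\omega\in G_{i+1}$. Taking $h=v_i$ and $g=0$ gives $\|v_i\|_s\lesssim_sN^s$. Since $N\le K_i^{20/21}$, the residual $F(\omega,v_i)=-(1-\Pi_{K_i})\cN(v_i)$ is $O(K_i^{-\infty})$ in every norm $[\cdot]_s$.

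\emph{Step 2: the linear estimate.} In either case above, let $h=\Pi_Sh$ and $g=\Pi_S\cL(\omega,v_i)h$. Lemma \ref{Lapr} and \eqref{para} give
\[
\|(1-\Pi_K)h\|_1\le K^{1-s}\|h\|_s\lesssim_sK^{1-s}\big(N^{s+1}\|h\|_1+[g]_{s+1}\big).
\]
Applying (H2) to $\Pi_Kh$, we also find
\[
\|\Pi_Kh\|_1\lesssim N^\gamma\big([g]_1+\|(1-\Pi_K)h\|_1+K^{-\gamma-1}\|h\|_1\big).
\]
For $s=20\gamma+60$, the terms in $\|h\|_1$ can be absorbed. With $s_1=s+1$, we obtain
\begin{equation}\label{lin}
\|h\|_1\lesssim N^\gamma[\Pi_S\cL(\omega,v_i)h]_{s_1}.
\end{equation}

\emph{Step 3: convergence.} On $G_{i+1}$, the inverse of $\Pi_{K_{i+1}}\cL(\omega,v_i)\Pi_{K_{i+1}}$ is therefore bounded, from $[\cdot]_1$ to $\|\cdot\|_1$, by a fixed power of $K_i$. By Step 1, the contraction principle gives $v_{i+1}$ with $v_{i+1}-v_i=O(K_i^{-\infty})$ in every norm. This closes the induction. On $G=\bigcap G_i$, the $v_i$ converge in every norm to a solution $v$. If $h$ is smooth and $\cL(\omega,v)h=0$, apply \eqref{lin} to $\Pi_{K_i}h$ and let $i\to\infty$ to get $h=0$.

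\emph{Step 4: Lipschitz dependence.} Let $\omega,\omega'\in G_i$, and use a prime for values at $\omega'$. The difference $h=\bar v-\bar v'$ satisfies
\begin{equation}\label{diff}
\Pi_K\cL(\omega,\bar v)h=\Pi_K\big((\omega'^2-\omega^2)\ell^2\bar v'-3\cN(\bar v,h,h)+\cN(h)\big).
\end{equation}
Since $\|h\|_{s+1}\lesssim_sN^{s+1}$, Lemma \ref{Lapr} and (H3) give $\|h\|_s\lesssim_sN^{s+\gamma+3}|\omega-\omega'|$. Hence $F(\omega,\bar v(\omega))=-(1-\Pi_K)\cN(\bar v)$ has Lipschitz constant $O(N^{-\infty})$ in every norm $[\cdot]_s$.

Put $\Phi(\omega,e)=F(\omega,\bar v(\omega)+e)$ and $e=v_i-\bar v$. Both $e$ and $e'$ are $O(N^{-\infty})$ in every norm. In the norm $[\cdot]_{s_1}$, we thus have
\begin{align*}
\Phi(\omega,e')-\Phi(\omega',e')&=O(N^{-\infty})|\omega-\omega'|,\\
\Phi(\omega,e')-\Phi(\omega,e)&=\cL(\omega,v_i)(e'-e)+O(N^{-\infty})\|e'-e\|_1 .
\end{align*}
The projection $\Pi_{K_i}$ annihilates $\Phi(\omega,e)$ and $\Phi(\omega',e')$. So \eqref{lin} yields $\|e-e'\|_1=O(N^{-\infty})|\omega-\omega'|$.

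It follows that $\cM(v_i)$ is $O(NK)$-Lipschitz on $G_i$. For $\omega,\omega'\in\cR_a$, we get
\[
l_a^2|\omega-\omega'|\lesssim|a|^{-\eta}+NK|\omega-\omega'|.
\]
As $l_a\simeq|a|>K$, this proves the bound on the diameter.
\end{proof}

\section{Solutions bifurcating from the first 1-mode}\label{S5}

Define $\rho>0$ by $\omega^2=\delta^2+\frac32\mathsf C\rho^2$. The sites $(l,\delta l)$ are called \emph{central}. They satisfy $D_a=\frac32\mathsf C\rho^2l^2$.

\begin{lemma}[Galerkin solutions near the first 1-mode]\label{Ltrunk}
There is a constant $C_1$ with the following property. Let $\rho_0$ be small and $N=\rho_0^{-300}$. Let $I$ be the set of $\omega$, with $\rho_0\le\rho\le2\rho_0$, such that
\begin{itemize}
\item[(i)] $|D_a|\ge C_1\rho^2$ for all non-central sites with $|a|\le K$;
\item[(ii)] all singular sites with $|a|>N$ are isolated.
\end{itemize}
Then \textup{(H1)--(H4)} hold, with $B=\gamma=1$, for a family such that $\|\bar v-\rho\e_o\|_3\lesssim\rho^3$.
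\end{lemma}

\begin{proof}
Let $V=V_{\rho\e_o}$ and $\cA=\Pi_K(D-V)\Pi_K$. We work from $[\cdot]_s$ to $\|\cdot\|_s$, for $s=1$ and $s=3$.

By Lemma \ref{Lcoef}(1), $V$ has finite range and does not couple distinct central sites. The diagonal entry of $\cA$ at $o$ is $-3\mathsf C\rho^2$. At a central site with $l\ge3$, it is $\frac32\rho^2(l^2\mathsf C-2\mathsf C_n)$, where $\mathsf C_n=\int f_n^2f_\delta^2\sin^{-2}x\,dx$. These entries do not vanish. This is contained in \cite[Proposition 4.2]{CS}, and it can be checked directly. Indeed, $\mathsf C_n\le\mathsf N_0^2$, while the Beta integral gives
\[
\mathsf C=\mathsf N_0^2\prod_{k=0}^{\delta-2}\frac{2\delta-1+2k}{2\delta+2+2k}\ge e^{-3/2}\mathsf N_0^2>\frac29\mathsf N_0^2 .
\]

Let $S_0$ be the set of central sites with $D_a<C_1\rho^2$. It is finite and independent of $\rho$. Let $R$ be its complement in $\{|a|\le K\}$. Since $V=O(\rho^2)$, a Neumann series gives $\cA_{RR}^{-1}=O(\rho^{-2})$ if $C_1$ is large.

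On a fixed finite set of non-central sites, $|D_a|\gtrsim1$. For $g$ supported on such a set,
\begin{equation}\label{trick}
\cA_{RR}^{-1}g=D^{-1}g+\cA_{RR}^{-1}\Pi_RVD^{-1}g=O([g]_s).
\end{equation}
So the Schur complement of $\cA$ on $S_0$ is the above diagonal matrix plus $O(\rho^4)$, and $\cA^{-1}=O(\rho^{-2})$.

The residual $F(\omega,\rho\e_o)$ is $O(\rho^3)$. By the choice of $\rho$ and Lemma \ref{Lcoef}(1), it is supported on a fixed finite set of non-central sites. As in \eqref{trick}, its image under $\cA^{-1}$ is $O(\rho^3)$. The contraction principle in a ball of radius $C\rho^3$ now gives $\bar v$, with (H1). Since $V_{\bar v}-V=O(\rho^4)$, the linearization at $\bar v$ also has inverse $O(\rho^{-2})$. This is (H2).

By \eqref{diff}, $h=\bar v(\omega)-\bar v(\omega')$ satisfies $\|h\|_1\lesssim\rho_0^{-1}(|\omega-\omega'|+\|h\|_1^2)$. If $|\rho-\rho'|\le c\rho_0$ with $c$ small, the quadratic term is absorbed. Otherwise, $\|h\|_1\lesssim\rho_0\lesssim\rho_0^{-1}|\omega-\omega'|$. This gives (H3).

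Finally, central sites with $|a|>N$ are regular. For the other sites with $N<|a|\le K$, (i) gives $|D_a-\cM(\bar v)|\ge C_1\rho^2/2\ge2N^{-\eta}$ if $C_1$ is large. This is (H4).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
By Lemma \ref{Lsing}(1), all singular sites of $\omega_A$ are central. Take $\rho_0=\rho_A$. Then (i) holds, and no site with $|a|>N$ is singular. So $\omega_A$ belongs to the set $G$ of Proposition \ref{PNM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We estimate the measure of the frequencies with $\rho_0\le\rho\le2\rho_0$ that are not in $G$. The whole range has length $\simeq\rho_0^2$.

If a site violates (i), then $n-\delta l$ is a non-zero integer and $|\omega l-n|<1/2$. Hence $l\gtrsim\rho_0^{-2}$. For each such $l$, there are $O(l\rho_0^2)$ relevant values of $n$, and each removes an interval of length $O(\rho_0^2/l^2)$. Summing over $l\le K$ gives $O(\rho_0^4|\log\rho_0|)$.

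Condition \eqref{DC}, which implies (ii), fails on a set of measure $O(N^{-1/5})$. The sets $\cR_a$ have total measure
\[
\lesssim\sum_{l\gtrsim K}l\rho_0^2\,l^{-2-\eta}\lesssim\rho_0^5.
\]
It remains to sum over dyadic $\rho_0$ and to put $\epsilon=\sqrt2\rho$.
\end{proof}

\section{Secondary branches}\label{S6}

We now prove Proposition \ref{P2}. Constants may depend on $\hat\omega,\hat v,\nu_1,\nu_2$, and we write $\hat M=\cM(\hat v)>0$.

\subsection{Choice of the resonance}
Since $\hat\omega$ is noble, its convergents satisfy $q_i^2|\hat\omega-p_i/q_i|\to1/\sqrt5$. By Legendre's theorem, there is $k_0$ such that $k|\hat\omega k-k'|\ge1/3$ for all integers $k\ge k_0$ and $k'$.

For large $i$, the vectors $(q_i,p_i)$ modulo $2$ run through the three non-zero classes with period $3$. Hence infinitely many convergents $p/q=p_i/q_i$ have $i$ even, $q$ odd and $p\equiv\delta\pmod2$. We let $q\to\infty$ along these convergents. The sites on the line through $(q,p)$ are $a_m=m(q,p)$, with $m$ odd, and
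\[
D_{a_m}=m^2\mu,\qquad\mu=\mu(\omega)=\omega^2q^2-p^2 .
\]
Let $m_*$ be an odd integer nearest to $q^{3/2}$, and put $a_*=(l_*,n_*)=a_{m_*}$. Define
\[
J_0=\{\omega:\hat M/2\le m_*^2\mu\le2\hat M\},\qquad N=C_2l_* .
\]
The constant $C_2$ is chosen so large that $|a_*|\le N$ and that, for $\omega\in J_0$, every $a_m$ with $|a_m|>N$ is regular. We record that
\[
N\simeq q^{5/2},\qquad K/N\simeq q^{1/8},\qquad\omega-p/q\simeq N^{-2}\quad\text{on }J_0 .
\]
Let $P$ be the set of $a_m$ with $|a_m|\le K$, and let $R=\{|a|\le K\}\setminus P$.

\begin{lemma}[Arithmetic of the frequencies]\label{Larith}
Let $\omega\in J_0$.
\begin{enumerate}
\item If $1\le k\le K$ and $(k,k')\notin\mathbb Z(q,p)$, then $k|\omega k-k'|\gtrsim1$. For $k\ge k_0$, the lower bound is $1/5$.
\item The singular sites of $R$ lie in a finite set $S_0$ independent of $q$.
\item If $a\in P$ and $0<|b-a|<q$, then $|D_b|\gtrsim|a|/|b-a|$.
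\end{enumerate}
\end{lemma}

\begin{proof}
We have $K|\omega-p/q|=o(1/q)$. So $|\omega k-k'|\ge1/(2q)$ in (1), which settles the case $k\ge q/2$. For $k<q/2$, we have $k^2|\omega-\hat\omega|\le1/8$. This settles $k\ge k_0$, because $1/3-1/8>1/5$. For $k<k_0$, use that $\omega\to\hat\omega$ and that $\hat\omega$ is irrational.

By (1), the sites of $R$ with $l\ge k_0$ have $|D_a|\ge2/5$, which gives (2). For (3), apply (1) to $\pm(b-a)$, the case $l_b=l_a$ being clear. Then use $|\omega l_a-n_a|=o(1/q)$ and $|b|\simeq|a|$.
\end{proof}

\subsection{The equation away from the resonant line}

\begin{lemma}[Continuation of $\hat v$]\label{Lcont}
For $\omega\in J_0$, there is $\tilde v=\Pi_R\tilde v$, continuous in $\omega$, such that
\[
\Pi_RF(\omega,\tilde v)=0,\qquad\|\tilde v-\hat v\|_{1/2}\lesssim q^{-2},\qquad\|\tilde v\|_s\lesssim_s1\quad\text{for all }s.
\]
Moreover, $\|h\|_0\lesssim[\Pi_R\cL(\omega,\tilde v)h]_0$ for all $h=\Pi_Rh$.
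\end{lemma}

\begin{proof}
Write $\cL=\cL(\omega,\hat v)$. We claim that, for $s=0$ and $s=1/2$ and large $q$,
\begin{equation}\label{unif}
\|h\|_s\lesssim[\Pi_R\cL h]_s\qquad\text{for }h=\Pi_Rh.
\end{equation}
If not, there is a sequence $q\to\infty$ along which $\|h\|_s=1$ and $[\Pi_R\cL h]_s\to0$. Let $R'=R\setminus S_0$. By \eqref{r0}, there is $h''=\Pi_{R'}h''$ with $\Pi_{R'}\cL(h-h'')=0$ and $\|h''\|_s\to0$. For $h'=h-h''$, the vector $\Pi_R\cL h'$ is supported in $S_0$ and tends to zero.

Apply Lemma \ref{Lapr}, with a fixed threshold beyond $S_0$ in place of $N$. With \eqref{para} and interpolation, it shows that $h'$ is bounded in every norm. The sets $R$ exhaust all sites. So a subsequence of $h'$ converges to a smooth non-zero element of the kernel of $\cL(\hat\omega,\hat v)$. This contradicts non-degeneracy and proves \eqref{unif}.

Since $[F(\omega,\Pi_R\hat v)]_{1/2}\lesssim q^{-2}$, the contraction principle in $\|\cdot\|_{1/2}$ gives $\tilde v$. The last line of \eqref{r0} bounds $\|\tilde v\|_1$, and Lemma \ref{Lapr} then bounds all the other norms. The final assertion follows from \eqref{unif} by perturbation.
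\end{proof}

In particular, $\|\tilde v-\hat v\|_1\to0$ and $\cM(\tilde v)=\hat M+O(q^{-2})$.

\subsection{The bifurcation point}
Let $\e_*=\e_{a_*}$, and let $\Pi'$ be the projection onto $\{|a|\le K\}\setminus\{a_*\}$.

\begin{lemma}[A simple kernel]\label{Lker}
There is a frequency $\omega_*$, with $|m_*^2\mu(\omega_*)-\hat M|\le\hat M/m_*$, such that $\cA=\Pi_K\cL(\omega_*,\tilde v(\omega_*))\Pi_K$ has the following properties.
\begin{enumerate}
\item $\cA z=0$ for some $z=\e_*+\zeta$, with $\zeta=\Pi'\zeta$ and $\|\zeta\|_0\lesssim q^{-1}\log q$.
\item $\|h\|_0\lesssim m_*[\Pi'\cA h]_0$ for all $h=\Pi'h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega$ vary in the interval $J=\{|m_*^2\mu-\hat M|\le\hat M/m_*\}$. Define $\cA$ at $\omega$ by the same formula, and put $V=V_{\tilde v}$. By Lemma \ref{Lcoef} and the smoothness of $\tilde v$,
\[
|V_{ba}|\lesssim_s(1+|b-a|)^{-s},\qquad V_{aa}=\cM(\tilde v)+O(|a|^{-1}\log q)\quad(a\in P).
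\]

For $a\in P$, let $z_a=\cA_{RR}^{-1}\Pi_RV\e_a$. We compare it with
\[
w_a=\sum_{b\in R,\ |b-a|<q}D_b^{-1}V_{ba}\e_b .
\]
Lemma \ref{Larith}(3) gives $\|w_a\|_0\lesssim1/|a|$. Moreover, $\cA_{RR}(z_a-w_a)=\Pi_RVw_a+O(q^{-\infty})$ in $[\cdot]_0$. So $\|z_a\|_0\lesssim1/|a|$ by Lemma \ref{Lcont}.

The Schur complement $\Sigma$ of $\cA$ on $P$ has columns $\cA(\e_a+z_a)$. Distinct sites of $P$ have different $l$ and are more than $q$ apart. Therefore
\[
\Sigma=\operatorname{diag}(d_m)+Q,\qquad d_m=m^2\mu-\cM(\tilde v),
\]
where column $m$ of $Q$ has $\ell^1$ norm $O(\log q/(mq))$.

For $m\ne m_*$, we have $|m^2-m_*^2|\ge4m_*-4$. Since $q^{-2}=o(1/m_*)$, it follows that $|d_m|\gtrsim1/m_*$. For $m\le m_*/2$, we even have $|d_m|\gtrsim1$. In all cases $m|d_m|\gtrsim1$. So $Q\operatorname{diag}(d_m)^{-1}$, restricted to the columns in $P'=P\setminus\{a_*\}$, has norm $O(\log q/q)$ on $\ell^1$. Consequently,
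\[
\|\Sigma_{P'P'}^{-1}\|\lesssim m_*,\qquad\|\Sigma_{a_*P'}\Sigma_{P'P'}^{-1}\|\lesssim\frac{\log q}q,\qquad\|\Sigma_{P'a_*}\|\lesssim\frac{\log q}N .
\]
The first bound and Lemma \ref{Lcont} give (2) throughout $J$.

Let $y=-\Sigma_{P'P'}^{-1}\Sigma_{P'a_*}$ and
\[
z=\e_*+z_{a_*}+\sum_{b\in P'}y_b(\e_b+z_b).
\]
Then $\|z-\e_*\|_0\lesssim\log q/q$ and $\cA z=\lambda\e_*$, where $\lambda=d_{m_*}+O(\log q/N)$ is continuous in $\omega$. At the endpoints of $J$, we have $d_{m_*}=\pm\hat M/m_*+O(q^{-2})$. So $\lambda$ vanishes at some $\omega_*\in J$.
\end{proof}

\subsection{The branch}
From now on $\tilde v=\tilde v(\omega_*)$. Put $T_*=T_{a_*a_*a_*a_*}\simeq N$, and parametrize the frequency by
\[
\omega^2=\omega_*^2+\varkappa\nu,\qquad\varkappa=T_*(l_*n_*)^{-2}\simeq N^{-3}.
\]
The range $\nu_1\le\nu\le\nu_2$ corresponds to an interval $I\subset J_0$ of length $\simeq N^{-3}$.

\begin{lemma}[Galerkin solutions on the branch]\label{Lbranch}
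There is a family $\bar v$ on $I$ that satisfies \textup{(H1)--(H4)}, with $\gamma=4$ and $B$ independent of $q$, and such that
\[
\|\bar v-\hat v-n_*^{-1}\sqrt\nu\,\e_*\|_1\to0,\qquad\cE(\bar v)-\cE(\hat v)\to\nu .
\]
Both limits are uniform, and the second holds in $C^1([\nu_1,\nu_2])$.
\end{lemma}

\begin{proof}
For $y=\Pi_Ky$, the equation $\Pi_KF(\omega,\tilde v+y)=0$ reads $\cA y=\Psi(\nu,y)$, where
\[
\Psi(\nu,y)=\Pi_K\big(-F(\omega_*,\tilde v)-\varkappa\nu\ell^2(\tilde v+y)+3\cN(\tilde v,y,y)+\cN(y)\big).
\]
The first term equals $\Pi_P\cN(\tilde v)=O(q^{-\infty})$. We allow $\nu$ and $y$ to be complex, with $|\nu|\lesssim1$ and $\|y\|_0\lesssim1/N$. By Lemma \ref{Lmult}, the derivatives in $y$ of the other three terms, from $\|\cdot\|_0$ to $[\cdot]_0$, are $O(K^2/N^3)$, $O(\log K/N)$ and $O(K/N^2)$. Hence
\begin{equation}\label{Psi}
[\Psi]_0\lesssim q^{1/4}N^{-2},\qquad\|\partial_y\Psi\|\lesssim q^{1/4}N^{-1}.
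\end{equation}

Write $y=\xi z+h$, with $h=\Pi'h$, $\xi=\sigma/n_*$ and $|\sigma|\lesssim1$. Since $\cA$ is symmetric and $\cA z=0$, the equation is equivalent to
\[
\Pi'\cA h=\Pi'\Psi,\qquad\langle\Psi,z\rangle=0 .
\]
By Lemma \ref{Lker}(2), \eqref{Psi} and $m_*\simeq N/q$, the first equation is solved by a contraction with constant $O(q^{-3/4})$. Its solution $h$ is holomorphic in $(\nu,\sigma)$, and
\begin{equation}\label{corr}
\|y-\xi\e_*\|_0\lesssim q^{-3/4}N^{-1}.
\end{equation}
By \eqref{Psi}, \eqref{corr} and the bound on $\zeta$,
\[
\langle\Psi,z\rangle=\langle\Psi(\nu,\xi\e_*),\e_*\rangle+O(q^{-1/2}N^{-2}).
\]
Now $\tilde v_{a_*}=0$. Also, $\langle\cN(\tilde v,\e_*,\e_*),\e_*\rangle$ involves only the coefficients of $\tilde v$ with $l\in\{l_*,3l_*\}$, so it is $O(q^{-\infty})$. What remains of the main term is $T_*\xi^3-\varkappa\nu l_*^2\xi$. Thus
\begin{equation}\label{bif}
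n_*^3T_*^{-1}\langle\Psi,z\rangle=\sigma^3-\nu\sigma+O(q^{-1/2}).
\end{equation}
By Rouch\'e's theorem, \eqref{bif} has a simple zero $\sigma(\nu)=\sqrt\nu+o(1)$. It is holomorphic in a fixed complex neighbourhood of $[\nu_1,\nu_2]$, and real for real $\nu$. We set $\bar v=\tilde v+y$.

By \eqref{corr}, $\|y-\xi\e_*\|_1\lesssim q^{-3/4}K/N\to0$, which gives the first limit. The term $\xi\e_*$ is bounded in $\|\cdot\|_1$ and tends to zero in $\|\cdot\|_{1/2}$. So (H1) holds. The quartic part of $\cE$ is continuous for $\|\cdot\|_{1/2}$. In the quadratic part, the cross term between $\hat v$ and $\xi\e_*$ tends to zero, because $\hat v$ is smooth. Therefore
\[
\cE(\bar v)=\cE(\hat v)+n_*^2\xi^2+o(1)=\cE(\hat v)+\nu+o(1).
\]
This holds for complex $\nu$ too, so Cauchy's estimate gives convergence in $C^1$.

For (H2), write the linearization $\cA-\partial_y\Psi$ in the variables $(\xi,h)$, with components $(\langle\cdot,z\rangle,\Pi')$. The block acting on $h$ has inverse $O(m_*)$, and the off-diagonal blocks are bounded by \eqref{Psi}. The Schur complement is $-\frac{d}{d\xi}\langle\Psi,z\rangle$, which has size $\simeq N^{-1}$ by \eqref{bif}. So the inverse is $O(N)$ from $[\cdot]_0$ to $\|\cdot\|_0$, and $O(NK)$ from $[\cdot]_1$ to $\|\cdot\|_1$.

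For complex $\nu$, we have $\|\bar v\|_1\lesssim1$ and, by Lemma \ref{Lcoef}(2), $\cM(\bar v)-\cM(\tilde v)=O(K/N^2)$. Since $d\nu/d\omega\simeq N^3$, Cauchy's estimate gives (H3). Finally, no site with $N<|a|\le K$ is singular, by Lemma \ref{Larith}(2) and the choice of $C_2$. So (H4) holds.
\end{proof}

\subsection{Selection of the frequency}

\begin{proof}[Proof of Proposition \ref{P2}]
Apply Proposition \ref{PNM} to the family of Lemma \ref{Lbranch}. For large $q$, all the resulting solutions satisfy \eqref{near} and $0<\|v\|_{1/2}<r_0$. Here we use $|a_*|\le\frac32n_*$ and $|\omega-\hat\omega|\simeq q^{-2}$.

(1) Write $p/q=[A_0;\dots,A_i]$, and consider the noble numbers
\[
\omega=[A_0;\dots,A_i,A,1,1,\dots]=\frac pq+\frac1{q\,(q(A+\vartheta)+q_{i-1})},\qquad\vartheta=\frac{\sqrt5-1}2 .
\]
Those in $J_0$ have $A\simeq m_*^2$. Consecutive ones differ by $O(q^{-2}m_*^{-4})=O(q^{-8})$, whereas $|I|\simeq q^{-15/2}$. So one of them has parameter $\nu=\frac12(\nu_1+\nu_2)+o(1)$.

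By Lemma \ref{Lsing}(1), its singular sites are multiples of $(q,p)$ or come from the finitely many partial quotients of $\hat\omega$ that differ from $1$. In both cases $|a|\le N$. Hence $\omega\in G$. The corresponding solution is admissible, and its energy is $\cE(\hat v)+\frac12(\nu_1+\nu_2)+o(1)$.

(2) We first show that $|I\setminus G|=o(|I|)$. On $I$, inequality \eqref{DC} holds for $k\le K$. This follows from Lemma \ref{Larith}(1) and, for multiples of $(q,p)$, from $|\omega q-p|\simeq q^{-4}$. The values $k>K$ remove a set of measure $O(K^{-5})=o(|I|)$. By Lemma \ref{Lsing}(2), it remains to estimate the sets $\cR_a$.

Suppose that $\cR_a\ne\emptyset$, and write $n/l=p'/q'$ in lowest terms. This fraction lies within $l^{-2}\lesssim K^{-2}$ of $I$. It differs from $p/q$, because the $a_m$ with $|a_m|>K$ are regular. Hence $1/(qq')\lesssim N^{-2}$, that is, $q'\gtrsim N^2/q$. In particular $q'^2|I|\gtrsim1$.

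Fractions with $Y\le q'<2Y$ are $(2Y)^{-2}$-separated, so $O(Y^2|I|)$ of them occur. Summing over their multiples and over dyadic $Y\gtrsim N^2/q$, we get
\[
\Big|\bigcup_a\cR_a\Big|\lesssim\sum_YY^2|I|\sum_{m\ge1}(mY)^{-2-\eta}=o(|I|).
\]

Now regard $G$ as a subset of $[\nu_1,\nu_2]$. Its complement has measure $o(1)$. By Lemma \ref{Lbranch} and Proposition \ref{PNM}, on $G$ we have
\[
\cE(v)-\cE(\hat v)=\nu+\varphi(\nu),
\]
where $\varphi$ and its Lipschitz constant are $o(1)$. Extend $\varphi$ to $[\nu_1,\nu_2]$ with the same bounds. The image of $\nu\mapsto\nu+\varphi(\nu)$ covers $(\nu_1,\nu_2)$ up to measure $o(1)$, and the image of the complement of $G$ has measure $o(1)$.

Thus the set of $\nu\in(\nu_1,\nu_2)$ for which no smooth solution satisfying \eqref{near} has energy $\cE(\hat v)+\nu$ has outer measure $o(1)$. This set does not depend on $q$, so it is null.
\end{proof}

\end{document}
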